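\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}

\begin{document}
\begin{center}
{\bf{\large Neutral current neutrino oscillation beyond the wave packet coherence length}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}

\begin{abstract}
The neutrino and antineutrino from one $Z_0$ decay show flavor oscillation when both are detected. Existing treatments find that this oscillation has a Gaussian damping in the sum of the two baselines. In this paper, we consider arbitrary smooth source and detector states in a general geometry and show that there is no such general limit. For an on-shell $Z_0$ packet, the Gaussian factor contains the difference of the baselines, and it depends on the source uncertainty. Moreover, the oscillation survives averaging over a broad $Z_0$ spectrum and over an incoherent source of any size. It then runs in the invariant interval $s$ between the two detections, with phase $\Delta m^2s/M_Z+\pi/4$ and amplitude proportional to $s^{-1/2}e^{-s/s^{coh}}$. Even without timing, a diffuse source gives an oscillation in the distance between the detectors. Both laws are derived with explicit error bounds. The length $s^{coh}\simeq 2M_Z^2/(\Gamma_Z\Delta m^2)$, about 11.6 oscillation lengths, is the largest possible as long as the $Z_0$ line is not resolved.
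\end{abstract}

\section{Introduction}
Neutrino oscillation is an interference of mass eigenstates over macroscopic distances, and it is visible only under certain coherence conditions \cite{nussinov,kayser,paradoxes}. For a neutrino of energy $E$ detected at distance $L$, the phase $\Delta m^2_{jk}L/2E$ should vary little among the events. Thus the source size $\sigma_L$ and the energy spread $\sigma_E$ have to satisfy
\be\label{usual}
\sigma_L\ll L^{osc}_{jk}=\frac{4\pi E}{\Delta m^2_{jk}},\qquad\qquad
\frac{\Delta m^2_{jk}L}{2E^2}\,\sigma_E\ll1 .
\ee
For time-integrated rates, it makes no difference whether $\sigma_E$ is the width of a wave packet or of a statistical ensemble \cite{knw}.

A $Z_0$ decay creates the entangled state $\sum_j|\nu_j\bar\nu_j\rangle/\sqrt3$, in which neither particle has a definite flavor. Smirnov and Zatsepin showed that the flavor correlation of the two particles nevertheless oscillates \cite{smirnov} (see also \cite{Found}). For a $Z_0$ at rest, the baseline is $L+\bar L$, the sum of the distances to the two detectors. Ettefaghi and Askaripour Ravari studied the coherence of this effect in quantum field theory, using Gaussian packets and an on-shell $Z_0$ \cite{EA}. Apart from a localization term, their interference factor is
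\be\label{old}
\exp\Big[-2\pi i\frac{L+\bar L}{L^{osc}_{jk}}-\Big(\frac{L+\bar L}{L^{coh}_{jk}}\Big)^2\Big],\qquad
L^{coh}_{jk}=\frac{4\sqrt{2\omega}\,E^2\sigma_x}{|\Delta m^2_{jk}|},
\ee
where $\sqrt\omega\,\sigma_x$ is the combined effective position uncertainty of the two detectors. They concluded that the oscillation ends when $L+\bar L$ exceeds $L^{coh}_{jk}$, and that the source uncertainty is irrelevant. They later included heavy neutrinos \cite{mixed} and matter \cite{matter}, finding in the latter case again a Gaussian damping in $L+\bar L$. Order of magnitude estimates of the limit set by the $Z_0$ width are given in \cite{mixed,matter} and, for a different initial flavor state, by Pavlichenkov \cite{pav}.

In this paper, we show that neither condition in (\ref{usual}) is necessary for the pair. The reason is that the $Z_0$ mass fixes the product of the two energies, so that the total phase has a minimum as a function of their ratio. The minimum value depends only on the invariant interval between the two detections and is the same for all emission points. Any smooth spectrum which covers this minimum therefore leaves an oscillation, whose amplitude falls only as a power of distance until the $Z_0$ width cuts it off. The main results are the oscillation laws (\ref{law1}) and (\ref{law2}) and the optimal bound (\ref{opt}). We also find that, for the state used in \cite{EA}, Eq.~(\ref{old}) has to be replaced by (\ref{new}).

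Two of the ideas involved are known in other settings. In Franson's two-photon interferometer, the bandwidth of each photon restricts only the difference of the two path imbalances, while their sum is restricted by the pump bandwidth \cite{franson}. Our Gaussian formula (\ref{gauss}) is the neutrino counterpart of this. Also, a stationary point of the phase is known to prolong the coherence of a single neutrino at special energies in matter \cite{porto}. To our knowledge, the laws (\ref{law1}) and (\ref{law2}) have not been obtained before.

In the next section, we derive the coincidence probability for general states and apply it to wave packets. In section \ref{inv}, we develop the oscillation for broad and extended sources. The last section summarizes the results and their assumptions.

\section{Deriving the coincidence probability for general source and detector states}\label{ft}
We use the external wave packet method \cite{giunti,GS,Beuthe,qmqft} for three light Dirac neutrinos in vacuum. One Feynman diagram joins the following vertices:
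\begin{itemize}
\item the decay $Z_0\to\nu+\bar\nu$, around the origin;
\item the reaction $\nu+D_I\to D_F+l_\alpha^-$, around $x_D=(T,\mathbf L)$;
\item the reaction $\bar\nu+\bar D_I\to\bar D_F+l_\beta^+$, around $x_{\bar D}=(\bar T,\bar{\mathbf L})$.
\end{itemize}
We write $\mathbf L=L\mathbf n$ and $\bar{\mathbf L}=\bar L\bar{\mathbf n}$, and call $\theta\neq0$ the angle between the unit vectors $\mathbf n$ and $\bar{\mathbf n}$. The mass and total width of the $Z_0$ are $M$ and $\Gamma$. With the mixing matrix convention of \cite{EA}, the amplitude is $\mathcal A_{\alpha\beta}=\frac1{\sqrt3}\sum_jU^*_{\alpha j}U_{\beta j}\mathcal A_j$, where
\be\label{amp}
\mathcal A_j=\int\frac{d^4q}{(2\pi)^4}\frac{d^4\bar q}{(2\pi)^4}\,
\frac{N(q,\bar q)\,e^{-iqx_D-i\bar qx_{\bar D}}}{(q^2-m_j^2+i0)(\bar q^2-m_j^2+i0)}
\ee
and
$$
N(q,\bar q)\propto\bar\chi_D(q)\,P_L\,q\!\!\!/\,\gamma^\mu P_L\,\bar q\!\!\!/\,P_R\,\chi_{\bar D}(\bar q)\,\mathcal Z_\mu(q+\bar q).
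$$
The spinors $\chi_D$ and $\chi_{\bar D}$ are the detection vertices integrated over the wave functions of the external particles. The $Z_0$ wave function $\mathcal Z_\mu(p)$ contains the production amplitude and the propagator $(p^2-M^2+iM\Gamma)^{-1}$. The chiral projectors remove $m_j$ from the numerators, so $N$ is independent of $j$.

We do not choose a shape for $N$. We assume that it is a Schwartz function (smooth and rapidly decreasing with all derivatives), which expresses the localization of the three processes. We also assume that it vanishes unless $E\equiv q^0$ and $\bar E\equiv\bar q^0$ are positive, that is, unless the detectors absorb energy. Then $N$ remains a Schwartz function after division by any powers of $E$ and $\bar E$.

We first take the far zone limit, in the manner of Grimus and Stockinger \cite{GS}. Let
$$
N(q,\bar q)=\int d^3x\,d^3\bar x\;\Phi(E,\bar E;\mathbf x,\bar{\mathbf x})\,e^{-i\mathbf q\cdot\mathbf x-i\bar{\mathbf q}\cdot\bar{\mathbf x}} .
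$$
The three-momentum integrals in (\ref{amp}) are Helmholtz Green functions, so that exactly
\be\label{aj}
\mathcal A_j=\frac{1}{(4\pi)^2L\bar L}\int\frac{dE\,d\bar E}{(2\pi)^2}\,e^{-iET-i\bar E\bar T}a_j,\qquad
a_j=\int d^3x\,d^3\bar x\;\Phi\,G_j\bar G_j .
\ee
Here $G_j=Le^{ip_j|\mathbf L-\mathbf x|}/|\mathbf L-\mathbf x|$ and $p_j=(E^2-m_j^2)^{1/2}$ with ${\rm Im}\,p_j\geq0$, and $\bar G_j$ is the same function of the barred variables. We compare $G_j$ with
$$
G_j^0=\exp\Big[i\Big(EL-\frac{m_j^2L}{2E}-E\,\mathbf n\cdot\mathbf x\Big)\Big].
$$
For $|\mathbf x|\leq L/2$ and $E>m_j$ one has
$$
0\leq|\mathbf L-\mathbf x|-L+\mathbf n\cdot\mathbf x\leq\frac{|\mathbf x|^2}{L},\qquad
0\leq E-p_j\leq\frac{m_j^2}{E},\qquad
0\leq E-p_j-\frac{m_j^2}{2E}\leq\frac{m_j^4}{2E^3},
$$
and $|G_j|$ differs from one by at most $2|\mathbf x|/L$. For $|\mathbf x|\leq L/2$ and $E\leq m_j$ we use $|G_j-G_j^0|\leq3$. In both cases
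\be\label{Gbound}
|G_j-G_j^0|\leq\frac{2|\mathbf x|+E|\mathbf x|^2}{L}+m_j^2\Big(\frac{|\mathbf x|}{E}+\frac{3}{E^2}\Big)+\frac{m_j^4L}{2E^3}.
\ee
The region $|\mathbf x|>L/2$ contributes less than any power of $1/L$, because $\Phi$ decreases rapidly and $|G_j|\leq1+|\mathbf x|/|\mathbf L-\mathbf x|$ has only an integrable singularity. The same estimates hold for $\bar G_j$. Therefore, in the norm of $L^2(dE\,d\bar E)$,
\be\label{far}
a_j=N_0(E,\bar E)\,e^{iEL+i\bar E\bar L}\exp\Big[-im_j^2\Big(\frac{L}{2E}+\frac{\bar L}{2\bar E}\Big)\Big]+O(\varepsilon),
\ee
where $N_0$ is the value of $N$ at $q=E(1,\mathbf n)$, $\bar q=\bar E(1,\bar{\mathbf n})$, and
$$
\varepsilon=\frac1{ML}+\frac1{M\bar L}+\frac{m^2}{M^2}+\frac{m^4(L+\bar L)}{M^3},\qquad m=\max_jm_j .
$$
The constant in $O(\varepsilon)$ depends on finitely many Schwartz seminorms of $N$. From now on we work in the relativistic far zone limit, $m\to0$ with $m_j^2L$ and $m_j^2\bar L$ fixed, in which $\varepsilon\to0$. By (\ref{Gbound}), this means physically that the size $\sigma$ of each elementary process obeys $E\sigma^2\ll L,\bar L$ and $m^2\sigma\ll E$. The localization term of \cite{EA} vanishes in this limit.

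The Plancherel theorem applied to (\ref{aj}) and (\ref{far}) gives
$$
\int dT\,d\bar T\,\mathcal A_j\mathcal A_k^*=\frac{1}{(4\pi)^4L^2\bar L^2}\Big[\int\frac{dE\,d\bar E}{(2\pi)^2}\,|N_0|^2\,e^{-i\Delta m^2_{jk}\left(\frac{L}{2E}+\frac{\bar L}{2\bar E}\right)}+O(\varepsilon)\Big].
$$
Mixed initial states, unobserved final states and independent emitters at different places are included by adding such expressions with positive weights. We assume that the seminorms of $N$ are uniformly bounded in this sum and that all emitters are in the far zone of both detectors. Dividing by the total weight, we obtain
\be\label{master}
P_{\alpha\beta}=\frac13\sum_{j,k}U^*_{\alpha j}U_{\beta j}U_{\alpha k}U^*_{\beta k}F_{jk},\qquad
F_{jk}=\Big\langle\exp\Big[-i\Delta m^2_{jk}\Big(\frac{L}{2E}+\frac{\bar L}{2\bar E}\Big)\Big]\Big\rangle .
\ee
The average is over energies and emitters, with the positive weight $|N_0|^2/(L\bar L)^2$, which does not depend on the neutrino masses. This is the two-particle form of the result of \cite{knw}. If the weight depends on $\alpha$ and $\beta$ through the cross sections, all that follows applies to each channel separately. Since $F_{jj}=1$ and $F_{kj}=F_{jk}^*$, we take $\Delta m^2\equiv\Delta m^2_{jk}>0$ and usually drop the indices.

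Equation (\ref{far}) also determines the arrival times. The leading term of $a_je^{-iEL-i\bar E\bar L}$ has first derivatives whose $L^2$ norms stay bounded in our limit. By the Plancherel theorem and Chebyshev's inequality, the fraction of events with $|T-L|>t_0$ or $|\bar T-\bar L|>t_0$ is $O((Mt_0)^{-2}+\varepsilon)$. Choosing $1/M\ll t_0\ll L,\bar L$, we see that on the scale of the baselines the measured delay is
\be\label{delay}
\tau\equiv T-\bar T=L-\bar L .
\ee
Thus (\ref{master}) also holds for the events in a macroscopic bin of delays, with the average restricted to the corresponding emitters.

Let us apply (\ref{master}) to Gaussian packets, for a $Z_0$ at rest on average and $\theta=\pi$. We put $E=E_0+\delta$ and $\bar E=E_0+\bar\delta$, with $E_0=M/2$. The $Z_0$ then has momentum $\delta-\bar\delta$ along the axis and energy $M+\delta+\bar\delta$. For narrow packets the weight is
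\be\label{gw}
\exp\big[-2\sigma_D^2\delta^2-2\sigma_{\bar D}^2\bar\delta^2-2\sigma_Z^2(\delta-\bar\delta)^2-2\sigma_t^2(\delta+\bar\delta)^2\big].
\ee
Here $\sigma_Z$ is the position uncertainty of the $Z_0$, and $\sigma_t$ is the duration of the emission, taken for the moment to have a Gaussian profile. The effective sizes of the detection processes are related to the parameters of \cite{EA} by $\sigma_D^2+\sigma_{\bar D}^2=\omega\sigma_x^2$. The phase in (\ref{master}) is
$$
\frac{\Delta m^2(L+\bar L)}{2E_0}-\frac{\Delta m^2}{2E_0^2}(L\delta+\bar L\bar\delta)+\dots .
$$
For widths of order $\sigma$ and distances of order $E_0^2\sigma/\Delta m^2$, the omitted terms are $O(1/E_0\sigma)$. To this accuracy, the Gaussian integral gives
\bea\label{gauss}
F&=&\exp\Big[-2\pi i\frac{L+\bar L}{L^{osc}}-\frac{(\Delta m^2)^2}{32E_0^4}\,Q\Big],\\
Q&=&\frac{\sigma_{\bar D}^2L^2+\sigma_D^2\bar L^2+\sigma_Z^2(L+\bar L)^2+\sigma_t^2(L-\bar L)^2}
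{\sigma_D^2\sigma_{\bar D}^2+(\sigma_D^2+\sigma_{\bar D}^2)(\sigma_Z^2+\sigma_t^2)+4\sigma_Z^2\sigma_t^2}.\nonumber
\eea
The on-shell $Z_0$ packet of \cite{EA} corresponds to $\sigma_t\to\infty$, for which
\be\label{new}
F=\exp\Big[-2\pi i\frac{L+\bar L}{L^{osc}}-\Big(\frac{L-\bar L}{\widetilde L^{coh}}\Big)^2\Big],\qquad
\widetilde L^{coh}=\frac{4\sqrt2\,E_0^2}{\Delta m^2}\sqrt{\omega\sigma_x^2+4\sigma_Z^2}.
\ee

At $L=\bar L$ there is no damping in (\ref{new}), and one has to go beyond the linear expansion of the phase. This can be done in closed form. For a sharp $Z_0$ mass and any $\theta$, the energies are $E=E_0e^y$ and $\bar E=E_0e^{-y}$, with $E_0=M/(2\sin\frac\theta2)$. Consider the weight $e^{-\kappa\cosh y}dy$ with any $\kappa>0$. For $\kappa=4E_0^2(\omega\sigma_x^2+4\sigma_Z^2)\gg1$ and $\theta=\pi$, it reduces to the on-shell limit of (\ref{gw}). Using
$$
\int_{-\infty}^\infty dy\,e^{-(Xe^{-y}+Ye^{y})/2}=2K_0(\sqrt{XY}),\qquad{\rm Re}\,X>0,\quad{\rm Re}\,Y>0,
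$$
we find from (\ref{master}), without further approximation,
\be\label{bessel}
F=\frac{K_0(z)}{K_0(\kappa)},\qquad
z=\sqrt{\Big(\kappa+i\frac{\Delta m^2L}{E_0}\Big)\Big(\kappa+i\frac{\Delta m^2\bar L}{E_0}\Big)},\qquad{\rm Re}\,z>0 .
\ee
For ${\rm Re}\,z\geq0$ one has $K_0(z)=\sqrt{\pi/2z}\,e^{-z}(1+r)$ with $|r|\leq1/(8|z|)$. This follows from the representation $1+r=\pi^{-1/2}\int_0^\infty e^{-t}t^{-1/2}(1+t/2z)^{-1/2}dt$ and the inequality $|(1+\zeta)^{-1/2}-1|\leq|\zeta|/2$ for ${\rm Re}\,\zeta\geq0$. Hence, for $L=\bar L$ and $\phi=\Delta m^2L/E_0$,
\be\label{equal}
|F|=\Big(1+\frac{\phi^2}{\kappa^2}\Big)^{-1/4}\big[1+O(1/\kappa)\big]
\ee
uniformly in the distance. These formulas have the following consequences.
\begin{itemize}
\item For an on-shell $Z_0$, the Gaussian damping depends on $L-\bar L$. The two $\nu_j$ arrival times are $t+L/v_j$ and $t+\bar L/v_j$, where $v_j$ is the group velocity and the decay time $t$ is undetermined. Only their difference can reveal the mass. A shift of the decay point by $\sigma_Z$ changes this difference by $2\sigma_Z$, which explains the source term in (\ref{new}).
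\item The disagreement with (\ref{old}) comes from two steps in \cite{EA}. The Grimus--Stockinger theorem quoted there gives the outgoing wave $e^{+i|\bar{\mathbf p}_j|\bar L}$, but the next equation contains $e^{-i|\bar{\mathbf p}_j|\bar L}$. Since $d|\bar{\mathbf p}_j|/d|\mathbf q|\simeq-1$, this turns $L-\bar L$ into $L+\bar L$ in the envelope. In addition, the $Z_0$ wave function is treated as a constant in the saddle point integral, which removes $\sigma_Z$.
\item Equation (\ref{old}) does describe a different state. It is the limit $\sigma_Z\to\infty$, $\sigma_t\to0$ of (\ref{gauss}), in which the pair has a sharp total momentum and an unconstrained mass. The state assumed in \cite{matter} has such a sharp total momentum.
\item By (\ref{equal}), the visibility falls to $1/2$ at $\phi\simeq\sqrt{15}\,\kappa$. For the same $\kappa$, a Gaussian in $L+\bar L$ would give $\phi=\sqrt{2\kappa\ln2}$. The range of the oscillation is thus longer by the large factor $3.3\sqrt\kappa$, and beyond it the amplitude falls only as $\phi^{-1/2}$.
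\end{itemize}

\section{Developing the oscillation for broad spectra and extended sources}\label{inv}
We now allow a general $Z_0$ spectrum, a finite width and an extended source. Let $R=|\mathbf L-\bar{\mathbf L}|$ be the distance between the detectors. By (\ref{delay}), the invariant interval $s$ between the two detections and the mass $W$ of the pair are given by
$$
s^2=R^2-\tau^2=4L\bar L\sin^2\frac\theta2,\qquad\qquad W^2=(q+\bar q)^2=4E\bar E\sin^2\frac\theta2 .
$$
Consequently $s/W=(L\bar L/E\bar E)^{1/2}$, and the phase in (\ref{master}) obeys the identity
\be\label{key}
\frac{L}{2E}+\frac{\bar L}{2\bar E}=\frac sW\cosh\eta,\qquad\quad
\eta=\frac12\ln\frac{E}{\bar E}-\frac12\ln\frac{L}{\bar L}.
\ee
Since $x_D-x_{\bar D}=(L/E)q-(\bar L/\bar E)\bar q$, we have $(q+\bar q)\cdot(x_D-x_{\bar D})=-Ws\sinh\eta$. Thus $\eta$ is Lorentz invariant, and it vanishes when the two detections are simultaneous in the $Z_0$ rest frame. Note that $s$ is measured by the detectors alone, without any knowledge of the emission point.

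To treat the resonance, we define real numbers $M_*>0$ and $\gamma$ by
$$
\frac{1}{\sqrt{M^2-iM\Gamma}}=\frac{1+i\gamma}{M_*}.
$$
Up to relative corrections of order $\Gamma^2/M^2$, they are $M_*=M$ and $\gamma=\Gamma/2M\simeq0.0137$. In terms of $u=M_*/W$, the squared propagator is exactly
$$
\frac{1}{|W^2-M^2+iM\Gamma|^2}=\frac{(1+\gamma^2)^2u^4}{M_*^4\,[(u+1)^2+\gamma^2]}\;\frac{1}{(u-1)^2+\gamma^2}.
$$
Its only rapidly varying factor is proportional to the Cauchy density
$$
C_\gamma(u)=\frac{\gamma/\pi}{(u-1)^2+\gamma^2},\qquad\quad\int du\,C_\gamma(u)\,e^{-it(u-1)}=e^{-\gamma|t|}.
$$
A sharp mass is included as $C_0(u)=\delta(u-1)$.

Consider first the events with a given delay $\tau$, and hence a given $s$. We write their normalized distribution as $C_\gamma(u)h(u,\eta)\,du\,d\eta$. The function $h\geq0$ collects the production spectrum, the geometry, the cross sections and the acceptances. Then
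\be\label{Fs}
F=\int du\,d\eta\;C_\gamma(u)\,h(u,\eta)\,e^{-i\phi u\cosh\eta},\qquad\quad\phi=\frac{\Delta m^2s}{M_*}.
\ee
We assume that $h$ vanishes outside a fixed interval $0<u_1\leq u\leq u_2$, which may be wide, and that its derivatives up to fourth order are square integrable. The corresponding Sobolev norm is denoted by $\|h\|$.

The substitution $v=2\sqrt u\sinh(\eta/2)$ gives $u\cosh\eta=u+v^2/2$ exactly. Let
$$
f(u,v)=J\,h(u,\eta),\qquad J=\frac{\partial\eta}{\partial v}=\Big(u+\frac{v^2}{4}\Big)^{-1/2},
$$
so that $f(1,0)=h(1,0)\equiv h_0$. We introduce the Fourier representation of $f$ and two of its moments:
\bea\label{B}
&&f(u,v)=\int d\lambda\,dl\;\hat f(\lambda,l)\,e^{i\lambda(u-1)+ilv},\nonumber\\
&&B_1=\int d\lambda\,dl\;|\lambda|\,|\hat f|,\qquad\quad B_2=\int d\lambda\,dl\;l^2|\hat f| .
\eea
These moments are finite. Indeed, for $u_1\leq u\leq u_2$, all derivatives of $\eta(u,v)$ of positive order are bounded, and all derivatives of $J$ are bounded by multiples of $J$. As $J^2dv=J\,d\eta$ and $J$ is bounded, the chain rule shows that the fourth order Sobolev norm of $f$ is at most a constant times $\|h\|$. The function $(1+\lambda^2+l^2)^{-2}$ is integrable in the plane, so the Cauchy--Schwarz inequality gives
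\be\label{sob}
\int d\lambda\,dl\,|\hat f|+B_1+B_2\leq c\,\|h\|,
\ee
where $c$ depends only on $u_1$ and $u_2$.

We insert (\ref{B}) into (\ref{Fs}) and carry out the Cauchy integral over $u$ and the Fresnel integral over $v$. The exchange of integrations is justified by including a factor $e^{-bv^2}$ and letting $b\to0^+$, with dominated convergence on both sides. The result is
\be\label{exact}
F=\sqrt{\frac{2\pi}{\phi}}\;e^{-i\phi-i\pi/4}\int d\lambda\,dl\;\hat f(\lambda,l)\,e^{-\gamma|\phi-\lambda|}\,e^{il^2/2\phi}.
\ee
Now $\int d\lambda\,dl\,\hat f=h_0$, and for any real $X$
\be\label{elem}
\big|e^{-\gamma|\phi-\lambda|}e^{iX}-e^{-\gamma\phi}\big|\leq\gamma|\lambda|+e^{-\gamma\phi}|X| .
\ee
Therefore, for every $\phi>0$ and $\gamma\geq0$,
\be\label{law1}
\boxed{\;F=\sqrt{\frac{2\pi}{\phi}}\;e^{-i\phi-i\pi/4}\big[h_0\,e^{-\gamma\phi}+\mathcal E\big],\qquad
|\mathcal E|\leq\gamma B_1+\frac{B_2}{2\phi}\,e^{-\gamma\phi}.\;}
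\ee
For fixed $B_1$, $B_2$ and $h_0>0$, the first term dominates in the range $1\ll\phi\ll\gamma^{-1}\ln(1/\gamma)$, and for all large $\phi$ if the mass is sharp. Keeping this term, the probability is
\bea\label{prob}
P_{\alpha\beta}&\simeq&\frac13\sum_j|U_{\alpha j}|^2|U_{\beta j}|^2+\frac{2h_0}{3}\sum_{m_j>m_k}\sqrt{\frac{s^{osc}_{jk}}{s}}\;e^{-s/s^{coh}_{jk}}\nonumber\\
&&\times\,{\rm Re}\Big\{U^*_{\alpha j}U_{\beta j}U_{\alpha k}U^*_{\beta k}\exp\Big[-2\pi i\frac{s}{s^{osc}_{jk}}-\frac{i\pi}{4}\Big]\Big\},
\eea
with the invariant oscillation and coherence lengths
\be\label{lengths}
s^{osc}_{jk}=\frac{2\pi M_*}{\Delta m^2_{jk}},\qquad\qquad
s^{coh}_{jk}=\frac{M_*}{\gamma\,\Delta m^2_{jk}}\simeq\frac{2M^2}{\Gamma\,\Delta m^2_{jk}}.
\ee

The error bound in (\ref{law1}) does not grow with the size of the source. To see this, let $C_\gamma(u)h_{\mathbf x}(u,y)$ be the normalized spectrum of the events from the emission point $\mathbf x$, where $y=\frac12\ln(E/\bar E)$. By (\ref{key}),
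\be\label{mix}
h(u,\eta)=\big\langle h_{\mathbf x}\big(u,\eta+\tfrac12\ln(L/\bar L)\big)\big\rangle_{\mathbf x},
\ee
where the average is over the emitters with $L-\bar L=\tau$. The norm is convex and invariant under translations, so $\|h\|\leq\sup_{\mathbf x}\|h_{\mathbf x}\|$. By (\ref{sob}), $B_1$ and $B_2$ are thus controlled by the local spectra alone. Also, $h_0$ is an average of nonnegative numbers, so different emitters cannot cancel. It is positive whenever a nonzero fraction of them has a spectrum that is positive at $W=M_*$ and $E/\bar E=L/\bar L$.

As a check, take large distances at fixed $L/\bar L$ in (\ref{bessel}). Then $z=i\phi+\kappa(L+\bar L)/(2\sqrt{L\bar L})+O(1/\phi)$, and we recover (\ref{law1}) with $\gamma=0$ and
$$
h_0=\frac{1}{2K_0(\kappa)}\exp\Big[-\kappa\frac{L+\bar L}{2\sqrt{L\bar L}}\Big],
$$
in agreement with (\ref{mix}).

Next, suppose that the delay is not used at all and that the source fills a three-dimensional region. We put $\tau=R\sin\psi$, so that $s=R\cos\psi$, and write the distribution of all events as $C_\gamma(u)H(u,\eta,\psi)\,du\,d\eta\,d\psi$. We assume that $H$ is smooth and has compact support in the domain $u>0$, $|\psi|<\pi/2$. This holds if the nonresonant weight is smooth in the energies and the emission point, is confined to a compact range of positive energies, and comes from a compact region avoiding the two half-lines $|\tau|=R$. Indeed, $|\nabla\tau|=2\sin(\theta/2)\neq0$ there, so $\tau$ can serve as a local coordinate.

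The phase is now $\phi_Ru\cos\psi\cosh\eta$, with $\phi_R=\Delta m^2R/M_*$. The change of variables
$$
v=2\sqrt{u\cos\psi}\,\sinh\frac\eta2,\qquad\quad w=2\sqrt u\,\sin\frac\psi2
$$
is a diffeomorphism of this domain onto its image, has unit Jacobian at $(u,\eta,\psi)=(1,0,0)$, and gives
$$
u\cos\psi\cosh\eta=u+\frac{v^2}{2}-\frac{w^2}{2}.
$$
Let $f(u,v,w)$ be $H$ times the Jacobian. It is smooth with compact support, so its Fourier transform $\hat f(\lambda,l,l')$, defined as in (\ref{B}), decreases rapidly. The two Fresnel integrals have opposite phases, and the steps leading to (\ref{exact}) give
$$
F=\frac{2\pi}{\phi_R}\,e^{-i\phi_R}\int d\lambda\,dl\,dl'\;\hat f\;e^{-\gamma|\phi_R-\lambda|}\,e^{i(l^2-l'^2)/2\phi_R}.
$$
Using (\ref{elem}) again, we obtain
\be\label{law2}
\boxed{\;F=\frac{2\pi}{\phi_R}\,e^{-i\phi_R}\big[H(1,0,0)\,e^{-\gamma\phi_R}+\mathcal E'\big],\qquad
|\mathcal E'|\leq\gamma B_1'+\frac{B_2'}{2\phi_R}\,e^{-\gamma\phi_R},\;}
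\ee
where $B_1'=\int|\lambda||\hat f|$ and $B_2'=\int|l^2-l'^2||\hat f|$. The coefficient $H(1,0,0)$ is positive if the source emits resonant pairs of equal energies from the plane midway between the detectors. The function $H$ is unchanged when the source and the detector separation are scaled up together. Hence (\ref{law2}) applies to sources much larger than the oscillation length.

Finally, we show that no choice of the $Z_0$ momenta or of the geometry can improve on $s^{coh}$. At fixed $s$, let $\eta$ have an arbitrary probability distribution $\rho(d\eta)$, possibly a sharp one. Write the conditional density of $u$ as $C_\gamma(u)g_\eta(u)$, with $g_\eta(u)=\int d\lambda\,\hat g_\eta(\lambda)e^{i\lambda(u-1)}$ and $\hat g_\eta$ integrable, and let
$$
B=\int\rho(d\eta)\int d\lambda\,|\lambda|\,|\hat g_\eta(\lambda)| .
$$
The condition $\gamma B\ll1$ says that the nonresonant factors vary little across the $Z_0$ line. This is what we mean by an unresolved line. With $t=\phi\cosh\eta$, and using the normalization $\int d\lambda\,\hat g_\eta e^{-\gamma|\lambda|}=1$, we have
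$$
\int du\,C_\gamma\,g_\eta\,e^{-itu}-e^{-(i+\gamma)t}=e^{-it}\int d\lambda\,\hat g_\eta(\lambda)\big[e^{-\gamma|t-\lambda|}-e^{-\gamma(t+|\lambda|)}\big].
$$
The bracket vanishes for $\lambda\leq0$ and lies between $0$ and $2\gamma\lambda$ for $\lambda>0$. Since $g_\eta$ is real, $|\hat g_\eta|$ is even. Averaging over $\eta$ therefore gives
$$
\Big|F-\int\rho(d\eta)\,e^{-(i+\gamma)\phi\cosh\eta}\Big|\leq\gamma B .
$$
We now use $\cosh\eta\geq1$, and $|e^{-\zeta}-1|\leq|\zeta|$ for ${\rm Re}\,\zeta\geq0$. As $\gamma\phi=s/s^{coh}$, we obtain
\be\label{opt}
\boxed{\;e^{-s/s^{coh}}\Big[1-\sqrt{1+\gamma^2}\,\phi\,\langle\cosh\eta-1\rangle\Big]-\gamma B\;\leq\;|F|\;\leq\;e^{-s/s^{coh}}+\gamma B .\;}
\ee
Up to the term $\gamma B$, the visibility never exceeds $e^{-s/s^{coh}}$, and it reaches this value for $\eta=0$. We draw attention to the following points.
\begin{itemize}
\item The period in (\ref{prob}) is set by the $Z_0$ mass, whatever the spectrum. The baseline is $s=2\sqrt{L\bar L}\sin(\theta/2)$, which equals $L+\bar L$ only for symmetric back-to-back detectors. For an extended source, one fixed pair of detectors sees the fringes as a function of the delay, through $s=\sqrt{R^2-\tau^2}$.
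\item There is no such effect for a single neutrino in vacuum. If its weight is smooth and compactly supported at positive $L$ and $E$, then $L/E$ has a smooth compactly supported density. Its interference factor thus falls faster than any power when the distances are scaled up.
\item The surviving amplitude is not small. For the broad spectrum $\kappa=1$ in (\ref{bessel}) and $L=\bar L$, one has $|F|\simeq1.1/\sqrt\phi$, which is about $0.2$ after five oscillations. By (\ref{opt}), the optimal visibility is restored by selecting $|\eta|\ll\phi^{-1/2}$. This needs only the ratio $E/\bar E$, to relative accuracy $\phi^{-1/2}$, whereas (\ref{usual}) needs the energy to relative accuracy $\phi^{-1}$.
\item The ratio $s^{coh}/s^{osc}\simeq M/\pi\Gamma\simeq11.6$ is the same for all mass splittings and in all frames. Exponential damping from a Lorentzian line is familiar for single neutrinos \cite{akl}, and the scaling $M^2/(\Gamma\Delta m^2)$ agrees with the estimates of \cite{mixed,pav}, where the neutrino partial width was used. In \cite{matter} the width was estimated to destroy the pattern well within one oscillation length. For the value $\Delta m^2=7.53\times10^{-5}\,{\rm eV}^2$ used there, (\ref{lengths}) gives instead $s^{osc}\simeq1.5\times10^9$~m and $s^{coh}\simeq1.7\times10^{10}$~m.
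\end{itemize}

\section{Summary and Discussion}
The flavors of a neutrino pair from $Z_0$ decay oscillate in coincidence \cite{smirnov}, and this oscillation was thought to end when the distance between the detectors exceeds the wave packet coherence length \cite{EA}. We have derived the coincidence probability for general states and found that this is not so in general. For an on-shell $Z_0$ packet, the Gaussian condition restricts the difference of the baselines and involves the source uncertainty. For a broad spectrum and an extended source, the oscillation persists in the invariant interval between the detections, with a prefactor $s^{-1/2}$. Without timing it persists in the detector distance, with a prefactor $R^{-1}$. In both laws the only exponential damping comes from the $Z_0$ width, and the resulting coherence length is optimal for an unresolved line. A source which fixes the pair mass more sharply than $\Gamma$ is not subject to this limit; for a sharp mass $W$, the two laws hold with $\gamma=0$ and $M_*$ replaced by $W$.

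Our results hold at lowest order, in vacuum, in the relativistic far zone limit and for detectors small compared with the oscillation length. An extended source means here a collection of independent microscopic emitters, as is appropriate for a particle as short-lived as the $Z_0$. We have not treated a source that is quantum coherent over distances comparable with the baselines. Detecting both neutrinos from one decay remains a thought experiment. It shows, however, that source localization and a narrow energy spread, which are required for a single neutrino, are not requirements of neutrino oscillation as such.

\end{document}
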